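\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Time-fractional gradient flows without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence of strong solutions to time-fractional gradient flows of arbitrary lower-semicontinuous, time-dependent energies in Hilbert spaces, assuming only compactness, a lower bound and Kenmochi's condition. No convexity, smoothness or chain rule is required. The equation holds with the strong limiting subdifferential, without passing to its convex hull. The corresponding statement for first-order derivatives is false: we construct a Lipschitz function on $\R^5$ whose classical gradient flow, understood in the same sense, has no global solution at all. The difference is that the energy estimate of a fractional flow makes the driving forces strongly compact. We apply the theory to sweeping processes by arbitrary closed sets, and to the two-phase Stefan problem with memory, surface tension and a moving obstacle.
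\end{abstract}

\maketitle

\section{Introduction}

Fix $T\in(0,\infty)$ and a real Hilbert space $H$ with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. For each $t\in[0,T]$ we are given a proper lower-semicontinuous functional $\varphi^t\colon H\to(-\infty,\infty]$ with effective domain $D(\varphi^t)$. It is \emph{not} assumed to be convex, so we first specify its subdifferential. A vector $\xi$ is a \emph{proximal subgradient} of a functional $\varphi$ at $v\in D(\varphi)$, written $\xi\in\partial_P\varphi(v)$, if there is $\sigma\ge0$ such that
\begin{equation}\label{prox}
\varphi(w)\ge\varphi(v)+(\xi,w-v)-\sigma\|w-v\|^2\quad\text{for all }w\in H.
\end{equation}
The \emph{strong limiting subdifferential} $\partial\varphi(v)$ consists of all $\xi\in H$ for which there are sequences with
\begin{equation}\label{lim}
\xi_n\in\partial_P\varphi(v_n),\qquad \|v_n-v\|+\|\xi_n-\xi\|\to0,\qquad \sup_n\varphi(v_n)<\infty .
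\end{equation}
For convex $\varphi$ this is the usual subdifferential. In $\R^d$ it is the limiting (Mordukhovich) subdifferential when $\varphi$ is Lipschitz, and the limiting normal cone when $\varphi$ is the indicator function of a closed set \cite{RW}. It is contained in the limiting subdifferential of Rossi and Savar\'e \cite{RS}, who let $\xi_n$ converge weakly. Its values need not be convex: for $\varphi(v)=-|v|$ on $\R$ one has $\partial\varphi(0)=\{-1,1\}$.

We study the Cauchy problem
\begin{equation}\tag{P}\label{P}
\partial_t[k*(u-u_0)](t)+\partial\varphi^t(u(t))\ni f(t)\quad\text{in }H,\quad 0<t<T,
\end{equation}
where $(k*w)(t)=\int_0^tk(t-s)w(s)\dd s$ and the kernel is subject to the following condition.
\begin{itemize}
\item[(K)] There is a kernel $\ell$ with $k*\ell=1$ on $(0,\infty)$. Both $k$ and $\ell$ are nonnegative, nonincreasing and in $L^1_{\rm loc}([0,\infty))$, and $\ell$ is locally absolutely continuous on $(0,\infty)$.
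\end{itemize}
Apart from the last clause, this is the condition (PC) of \cite{Nak}. The main example is
\begin{equation}\label{RL}
k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad \ell(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad 0<\alpha<1,
\end{equation}
which gives the Caputo derivative of order $\alpha$. More generally, (K) holds for every locally integrable, completely monotone $k$ with $k(0+)=\infty$ (see \cite[Chapter 5]{GLS}). This covers multi-term, distributed-order and tempered derivatives.

For the first-order equation $u'+\partial\varphi^t(u)\ni f$, the convex theory is due to K\=omura and Br\'ezis \cite{Bre}. Kenmochi \cite{Ken} extended it to time-dependent functionals, with moving domains and Stefan problems among the applications. Beyond convexity, the existence theorems require some structure. \^Otani \cite{Ota} treats differences of convex functionals. Rossi and Savar\'e \cite{RS} need the limiting subdifferential either to have convex values or to obey a chain rule (see also \cite{MRS}). Drusvyatskiy, Ioffe and Lewis \cite{DIL} solve the equation for semialgebraic functions. For general nonconvex moving constraints, solutions are obtained after the normal cone has been convexified \cite{Ben,CG}.

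The fractional theory has so far followed the first steps of this development. Accretive operators were treated by Gripenberg \cite{Gri}, convex functionals and their Lipschitz perturbations by Akagi \cite{Aka} and by Li and Salgado \cite{LS}, and $C^1$ energies with a weakly continuous derivative in \cite{FKW}. The two results closest to ours are those of Akagi and Nakajima \cite{AN}, on differences of two convex functionals whose subdifferentials satisfy a relative bound, and of Nakajima \cite{Nak}, on time-dependent convex functionals under Kenmochi's condition. Both rest on fractional chain-rule inequalities, which come from convexity. These results do not apply to general nonconvex constraints, nor to energies obtained by minimizing over a phase variable, as in phase transitions with surface tension.

The purpose of this paper is to show that \eqref{P} needs no structure of this kind. Under compactness, a lower bound and Kenmochi's condition, it has a strong solution for \emph{every} family of lower-semicontinuous functionals (Theorem~\ref{T:main}). The fractional theory is thus more general than the classical one. Indeed, we show that the same statement fails as soon as a first-order derivative is present, already for a time-independent Lipschitz function on $\R^5$ (Theorem~\ref{T:counter}). We know of no earlier example of this failure.

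The difficulty in any nonconvex problem is that the forces $\xi_n$ of approximate solutions may oscillate in time. Their weak limit then lies only in the convex hull of the subdifferential. To see why this does not happen for \eqref{P}, let $\varphi^t\equiv\varphi$ be smooth, let $f=0$, and put $\eta=\partial_t[k*(u-u_0)]$, so that $u=u_0+\ell*\eta$. Testing with $u'=\partial_t(\ell*\eta)$ formally gives
\begin{equation}\label{formal}
\varphi(u(t))+\tfrac12(\ell*\|\eta\|^2)(t)+\tfrac12\D_t(\eta)=\varphi(u_0),
\end{equation}
where
\begin{equation}\label{D}
\D_t(\eta):=\int_0^t\Big\{\ell(r)\|\eta(r)\|^2+\int_0^r|\ell'(s)|\,\|\eta(r)-\eta(r-s)\|^2\dd s\Big\}\dd r .
\end{equation}
The first-order equation corresponds to $\ell\equiv1$, and then the double integral vanishes. Under (K), however, $|\ell'|$ has infinite mass near the origin, and the double integral rules out oscillations of $\eta$. We derive a bound on $\D_T$ from minimality alone, without any chain rule. We then use it to obtain strong convergence of the forces.

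The identity behind \eqref{formal} is classical \cite{GLS,Zac}. It is used with the kernel $\ell$ in \cite{Aka,AN,Nak}, where the double integral is discarded. For smooth solutions and the kernel \eqref{RL}, the resulting Sobolev bound appears in \cite{FKW}. Our scheme combines the piecewise constant fractional derivatives of \cite{LS} with explicit steps for a semiconcave function, an idea found in \cite{BCC}.

\bigskip
\noindent{\bf Plan of the paper.}
The main results are stated in Section~\ref{S:main}. Section~\ref{S:pre} contains elementary facts on the kernels and the functionals. In Section~\ref{S:dev} we prove a compactness criterion and a discrete form of \eqref{formal}. The existence theorem is proved in Section~\ref{S:ex}, and the counterexample is constructed in Section~\ref{S:counter}. Section~\ref{S:app} treats sweeping processes and the Stefan problem with the Gibbs--Thomson law.

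\bigskip
\noindent{\bf Notation.}
For a sequence $(x_j)$ we write $\delta x_j=x_{j+1}-x_j$. The letter $C$ denotes constants that depend only on the data, and $C_\lambda$ denotes constants that may also depend on a parameter $\lambda$.

\section{Main results}\label{S:main}

We use the notion of solution of \cite{Nak}.

\begin{definition}[Strong solutions]
A function $u\in L^2(0,T;H)$ is a \emph{strong solution} of \eqref{P} if $k*(u-u_0)$ belongs to $W^{1,2}(0,T;H)$ and vanishes at $t=0$, and if
\[
\xi(t):=f(t)-\partial_t[k*(u-u_0)](t)\in\partial\varphi^t(u(t))\quad\text{for a.e. }t\in(0,T).
\]
\end{definition}

Here $\partial\varphi^t$ is formed at the fixed time $t$. Subgradients at neighboring times are not admitted in \eqref{lim}. We make two assumptions on the functionals.

\begin{itemize}
\item[(H1)] There are nondecreasing functions $a\in W^{1,2}(0,T)$ and $b\in W^{1,1}(0,T)$ such that, whenever $0\le s\le t\le T$ and $z\in D(\varphi^s)$, some $\tilde z\in D(\varphi^t)$ satisfies
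\begin{align*}
\|\tilde z-z\|&\le(a(t)-a(s))\,(1+|\varphi^s(z)|)^{1/2},\\
\varphi^t(\tilde z)&\le\varphi^s(z)+(b(t)-b(s))\,(1+|\varphi^s(z)|).
\end{align*}
\item[(H2)] There are $c_0\ge0$ and $q\in[1,2)$ such that $\varphi^t(z)\ge-c_0(1+\|z\|^q)$ for all $t$ and $z$. For all $t\in[0,T]$ and $r>0$, the set $\{z\in H:\varphi^t(z)\le r,\ \|z\|\le r\}$ is compact.
\end{itemize}

Condition (H1) is Kenmochi's condition. Assumption (A1) of \cite{Nak} is the case of linear $a$ and $b$, and time-independent functionals satisfy (H1) with $a=b=0$. The compactness in (H2) is automatic in finite dimensions.

\begin{theorem}[Existence without convexity]\label{T:main}
Assume {\rm(K)}, {\rm(H1)} and {\rm(H2)}. For every $u_0\in D(\varphi^0)$ and $f\in W^{1,1}(0,T;H)$, problem \eqref{P} has a strong solution $u\in C([0,T];H)$ with $u(0)=u_0$. With $\eta=\partial_t[k*(u-u_0)]$, it satisfies
\begin{gather}
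\sup_{0\le t\le T}|\varphi^t(u(t))|+\sup_{0\le t\le T}(\ell*\|\eta\|^2)(t)+\D_T(\eta)\le C,\label{est}\\
\|u(t+h)-u(t)\|^2\le C\int_0^h\ell(s)\dd s\quad\text{for }0\le t\le t+h\le T.\label{mod}
\end{gather}
If $\varphi^t\equiv\varphi$ and $f=0$, it can be chosen so that, in addition,
\begin{equation}\label{EI}
\varphi(u(t))+\tfrac12(\ell*\|\eta\|^2)(t)+\tfrac12\D_t(\eta)\le\varphi(u_0)\quad\text{for all }t\in[0,T].
\end{equation}
\end{theorem}

For the kernel \eqref{RL}, these estimates say that $u\in C^{\alpha/2}([0,T];H)$ and that its Caputo derivative belongs to $H^{(1-\alpha)/2}(0,T;H)$.

\begin{remark}[Comparison with the convex case]
For convex functionals, the theorems of \cite{Nak} need neither compactness nor absolute continuity of $\ell$. Under a further measurability condition they also allow $f\in L^2(0,T;H)$. Theorem~\ref{T:main} does not contain these statements. Uniqueness, too, is lost without convexity: for $\varphi(v)=-|v|$, $u_0=0$ and $f=0$, both functions $\pm\int_0^t\ell$ solve \eqref{P}.
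\end{remark}

The second theorem shows that Theorem~\ref{T:main} is destroyed by any amount of instantaneous viscosity.

\begin{theorem}[Nonexistence for first-order equations]\label{T:counter}
There is a Lipschitz function $\varphi\colon\R^5\to\R$ with the following properties.
\begin{itemize}
\item[(i)] Let $\kappa>0$, $T>0$ and $k\in L^1(0,T)$ be arbitrary. No $u\in W^{1,1}(0,T;\R^5)$ with $u(0)=0$ satisfies
\begin{equation}\label{visc}
\kappa u'+\partial_t(k*u)+\partial\varphi(u)\ni0\quad\text{a.e. in }(0,T).
\end{equation}
\item[(ii)] The inclusion $u'+\partial\varphi(u)\ni0$ has no locally absolutely continuous solution on $[0,\infty)$, whatever the initial value.
\end{itemize}
\end{theorem}

This function satisfies (H1) and (H2). Hence, for kernels satisfying (K) and $\kappa\ge0$, the initial value problem for \eqref{visc} is solvable for all such energies if and only if $\kappa=0$.

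\section{Preliminaries}\label{S:pre}

\subsection{The kernel $\ell$}

\begin{lemma}\label{L:kernel}
Assume {\rm(K)}.
\begin{itemize}
\item[(i)] We have $\ell(0+)=\infty$, and $\ell(t)>0$ for all $t>0$.
\item[(ii)] If $\eta\in L^\infty(0,T;H)$ and $\ell*\|\eta\|^2\le M$ on $[0,T]$, then
\[
\|(\ell*\eta)(t+h)-(\ell*\eta)(t)\|^2\le4M\int_0^h\ell(s)\dd s\quad\text{for }0\le t\le t+h\le T .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Neither kernel is bounded, since otherwise $(k*\ell)(t)\to0$ as $t\to0$. Suppose that $T_0=\sup\{t:\ell(t)>0\}$ is finite. For $T_0<t<t'$ we then have
\[
\int_0^{T_0}[k(t-s)-k(t'-s)]\,\ell(s)\dd s=0,
\]
and the integrand is nonnegative. By monotonicity, $k$ is constant on $(t-T_0,t'-T_0)$. So $k$ is constant on $(0,\infty)$, a contradiction.

(ii) Extend $\ell$ by zero to negative times, and let $G(s)=\ell(t+h-s)-\ell(t-s)$ for $0<s<t+h$. Since $\ell$ is nonincreasing on $(0,\infty)$, we have $\int|G|\le2\int_0^h\ell$. Moreover $\int|G|\,\|\eta\|^2\le2M$. Now apply the Cauchy--Schwarz inequality.
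\end{proof}

\subsection{Time-dependent functionals}

\begin{lemma}\label{L:funct}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[(i)] For $t\in[0,T]$, $y\in H$ and $\lambda>0$, the functional $\varphi^t+\frac1{2\lambda}\|\cdot-y\|^2$ has a minimizer. Every minimizer $v$ satisfies $(y-v)/\lambda\in\partial_P\varphi^t(v)$.
\item[(ii)] For every $r>0$, the set
\[
\mathcal K_r=\bigcup_{t\in[0,T]}\{z\in H:|\varphi^t(z)|\le r,\ \|z\|\le r\}
\]
is relatively compact.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (H2), the functional is lower-semicontinuous with compact sublevel sets. Expanding the square in the minimality inequality gives \eqref{prox} with $\sigma=1/(2\lambda)$.

(ii) Let $\ep>0$. Choose $0=s_0<\dots<s_m=T$ such that $(a(s_{i+1})-a(s_i))(1+r)^{1/2}\le\ep$ for all $i$. By (H1), every point of $\mathcal K_r$ lies within distance $\ep$ of some $\tilde z$ with $\|\tilde z\|\le r+\ep$ and $\varphi^{s_i}(\tilde z)\le r+(b(T)-b(0))(1+r)$ for some $i$. By (H2), these points $\tilde z$ lie in a finite union of compact sets. Hence $\mathcal K_r$ is totally bounded.
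\end{proof}

\section{Some devices}\label{S:dev}

\subsection{Strong compactness of fractional derivatives}

The following lemma has no analogue for $\ell\equiv1$.

\begin{lemma}\label{L:comp}
Assume {\rm(K)}. Let $\eta_n\in L^2(0,T;H)$ satisfy $\sup_n\D_T(\eta_n)<\infty$, and suppose that $\ell*\eta_n$ converges in $L^2(0,T;H)$. Then $\eta_n$ converges in $L^2(0,T;H)$.
\end{lemma}

\begin{proof}
The sequence is bounded in $L^2(0,T;H)$, because $\ell(T)\|\eta_n\|_{L^2}^2\le\D_T(\eta_n)$ and $\ell(T)>0$. If $\rho\in C^1_c(0,T)$, then
\[
\rho*\eta_n=\rho'*1*\eta_n=\rho'*k*(\ell*\eta_n),
\]
and this converges in $L^2(0,T;H)$. By density and Young's convolution inequality, $\rho*\eta_n$ converges for every $\rho\in L^1(0,T)$.

Extend $\eta_n$ by zero to negative times. Since $\int_r^T|\ell'|\le\ell(r)$, we have
\[
\int_0^T\!\!\int_0^T|\ell'(s)|\,\|\eta_n(r)-\eta_n(r-s)\|^2\dd s\dd r\le\D_T(\eta_n).
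\]
For small $h>0$, the function $\rho_h=|\ell'|\,1_{(h,T)}/(\ell(h)-\ell(T))$ is a probability density. Jensen's inequality gives
\[
\|\eta_n-\rho_h*\eta_n\|_{L^2(0,T;H)}^2\le\frac{\D_T(\eta_n)}{\ell(h)-\ell(T)} .
\]
By Lemma~\ref{L:kernel}(i), the right-hand side tends to zero as $h\to0$, uniformly in $n$. Therefore $(\eta_n)$ is a Cauchy sequence.
\end{proof}

\subsection{A discrete energy identity}

Let $N\in\mathbb N$, $\tau=T/N$, $t_j=j\tau$ and $\ell_j=\int_{t_j}^{t_{j+1}}\ell$. Let $\eta$ be a step function with the value $\eta_j\in H$ on $[t_j,t_{j+1})$, and set
\begin{equation}\label{disc}
y_j=u_0+(\ell*\eta)(t_j),\qquad R_j=(\ell*\|\eta\|^2)(t_j),\qquad d_j=\D_{t_{j+1}}(\eta)-\D_{t_j}(\eta).
\end{equation}

\begin{lemma}\label{L:disc}
For $0\le j<N$,
\begin{equation}\label{id}
2(\eta_j,\delta y_j)=\delta R_j+d_j,\qquad \|\delta y_j\|^2\le\ell_0d_j .
\end{equation}
Moreover, $\ell*\|\eta\|^2\le R_j+R_{j+1}$ on $[t_j,t_{j+1}]$.
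\end{lemma}

\begin{proof}
Put $\mu_i=\ell_{i-1}-\ell_i\ge0$, so that $\ell_j+\sum_{i=1}^j\mu_i=\ell_0$. From $y_j=u_0+\sum_{i<j}\ell_{j-1-i}\eta_i$ and the analogous formula for $R_j$, we obtain
\begin{align*}
\delta y_j&=\ell_j\eta_j+\sum_{i=1}^j\mu_i(\eta_j-\eta_{j-i}),\\
\delta R_j&=\ell_j\|\eta_j\|^2+\sum_{i=1}^j\mu_i(\|\eta_j\|^2-\|\eta_{j-i}\|^2).
\end{align*}
For $r\in(t_j,t_{j+1})$, the inner integral in \eqref{D} equals
\[
\sum_{i=1}^j\big[\ell(r-t_{j-i+1})-\ell(r-t_{j-i})\big]\,\|\eta_j-\eta_{j-i}\|^2 .
\]
Integration over $r$ yields
\[
d_j=\ell_j\|\eta_j\|^2+\sum_{i=1}^j\mu_i\|\eta_j-\eta_{j-i}\|^2 .
\]
The identity in \eqref{id} now follows from $2(x,x-x')=\|x\|^2-\|x'\|^2+\|x-x'\|^2$. The inequality in \eqref{id} is the Cauchy--Schwarz inequality. Finally, since $\ell$ is nonincreasing, on $[t_j,t_{j+1}]$ we have $\ell*\|\eta\|^2\le R_j+\ell_0\|\eta_j\|^2\le R_j+R_{j+1}$.
\end{proof}

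\section{Proof of Theorem~\ref{T:main}}\label{S:ex}

\subsection{Approximate problem}

Let $\lambda\in(0,1]$, and let $\tau=T/N$ be so small that
\begin{equation}\label{CFL}
\tau\le\lambda,\qquad \ell_0=\int_0^\tau\ell\le\lambda/4 .
\end{equation}
Write $f_j=f(t_j)$, $a_j=a(t_j)$ and $b_j=b(t_j)$. The point $y_j$ in \eqref{disc} depends only on $\eta_0,\dots,\eta_{j-1}$, and $y_0=u_0$. By Lemma~\ref{L:funct}(i), we may therefore choose successively, for $j=0,\dots,N$,
\begin{equation}\label{scheme}
v_j\in\operatorname*{argmin}_{v\in H}\Big\{\varphi^{t_j}(v)+\frac{\|v-y_j\|^2}{2\lambda}\Big\},\qquad
\xi_j=\frac{y_j-v_j}{\lambda},\qquad \eta_j=f_j-\xi_j .
\end{equation}
We denote the minimal value by
\[
E_j=\varphi^{t_j}(v_j)+\tfrac\lambda2\|\xi_j\|^2,
\]
and we set $g_j=1+|\varphi^{t_j}(v_j)|$. Note that $E_0\le\varphi^0(u_0)$.

\subsection{A priori estimate}

\begin{lemma}\label{L:apriori}
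There is a constant $C$, independent of $\lambda$ and $\tau$, such that
\begin{equation}\label{apriori}
\max_{0\le j\le N}\big(g_j+\lambda\|\xi_j\|^2+R_j\big)+\D_T(\eta)\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be the point that (H1) associates with $v_j$ and the times $t_j\le t_{j+1}$. We use $z$ as a competitor at step $j+1$. Since $y_{j+1}-z=\lambda\xi_j+\delta y_j+(v_j-z)$, we get
\begin{align*}
E_{j+1}&\le\varphi^{t_{j+1}}(z)+\tfrac\lambda2\|\xi_j\|^2+(\xi_j,\delta y_j+v_j-z)+\tfrac1{2\lambda}\|\delta y_j+v_j-z\|^2\\
&\le E_j+(\xi_j,\delta y_j)+\tfrac1\lambda\|\delta y_j\|^2+\|\xi_j\|\,\delta a_j\,g_j^{1/2}+\big(\delta b_j+\tfrac1\lambda(\delta a_j)^2\big)g_j .
\end{align*}
Inserting $\xi_j=f_j-\eta_j$ and using \eqref{id}, we obtain
\begin{multline}\label{step}
\delta E_j+\tfrac12\delta R_j+\Big(\frac12-\frac{\ell_0}\lambda\Big)d_j\\
\le(f_j,\delta y_j)+\|\xi_j\|\,\delta a_j\,g_j^{1/2}+\big(\delta b_j+\tfrac1\lambda(\delta a_j)^2\big)g_j .
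\end{multline}
Let $\ep=\ell(T)/8$. We have $(\delta a_j)^2\le\tau\int_{t_j}^{t_{j+1}}|a'|^2$ and $\tau\le\lambda$. Hence the right-hand side of \eqref{step} is at most
\[
(f_j,\delta y_j)+\ep\tau\|\xi_j\|^2+\beta_jg_j,\qquad
\beta_j:=\delta b_j+\Big(1+\frac1{4\ep}\Big)\int_{t_j}^{t_{j+1}}|a'|^2 ,
\]
and $\sum_j\beta_j\le C$.

We sum over $j<n$ and estimate the first two terms. Since $\ell\ge\ell(T)$ on $(0,T]$,
\[
\ep\tau\sum_{j<n}\|\xi_j\|^2\le C+2\ep\int_0^{t_n}\|\eta\|^2\le C+\tfrac14R_n .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{ybound}
\|y_j-u_0\|^2\le\|\ell\|_{L^1(0,T)}R_j ,
\end{equation}
so summation by parts yields
\[
\sum_{j<n}(f_j,\delta y_j)=(f_n,y_n-u_0)-\sum_{j<n}(\delta f_j,y_{j+1}-u_0)\le C\max_{j\le n}R_j^{1/2}.
\]
In view of \eqref{CFL}, we arrive at
\begin{equation}\label{summed}
E_n+\tfrac14R_n+\tfrac14\D_{t_n}(\eta)\le C+C\max_{j\le n}R_j^{1/2}+\sum_{j<n}\beta_jg_j .
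\end{equation}

It remains to bound $E_n$ from below. By (H2), $\varphi^{t_n}(v_n)\ge|\varphi^{t_n}(v_n)|-2c_0(1+\|v_n\|^q)$. Moreover $v_n=y_n-\lambda\xi_n$, $q<2$ and $\lambda\le1$. Young's inequality and \eqref{ybound} therefore give
\[
E_n\ge g_n+\tfrac\lambda4\|\xi_n\|^2-C(1+R_n^{q/2}).
\]
Together with \eqref{summed}, this shows that the numbers
\[
Y_n=\max_{i\le n}\big\{g_i+\lambda\|\xi_i\|^2+R_i+\D_{t_i}(\eta)\big\}\ge1
\]
satisfy $Y_n\le CY_n^{q/2}+4\sum_{j<n}\beta_jY_j$. As $q<2$, it follows that $Y_n\le C+8\sum_{j<n}\beta_jY_j$. The discrete Gronwall inequality completes the proof.
\end{proof}

From \eqref{apriori}, \eqref{ybound} and \eqref{id} we also deduce
\begin{equation}\label{conseq}
|E_j|+\|y_j\|+\|v_j\|\le C,\qquad \|y_j-v_j\|\le C\lambda^{1/2},\qquad \|\delta y_j\|\le C\ell_0^{1/2}.
\end{equation}

\subsection{Subgradients at intermediate times}

The vector $\xi_j$ is a subgradient at the time $t_j$, whereas we need subgradients of $\varphi^t$ for almost every $t$. Condition (H1) only looks forward in time, so $v_j$ may be far from optimal at a time $t>t_j$. In that case, however, the energy drops, and this can happen only on a few time steps. The next lemma makes this precise, by a perturbation in the spirit of \cite{BP}.

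\begin{lemma}\label{L:freeze}
Fix $\lambda\in(0,1]$. For all sufficiently small $\tau$ there is a step function $\gamma_\tau\ge0$, with $\|\gamma_\tau\|_{L^1(0,T)}\to0$ as $\tau\to0$, that has the following property. For every $j<N$ and every $t\in[t_j,t_{j+1})$ there exist $w\in H$ and $\zeta\in\partial_P\varphi^t(w)$ such that
\[
\|w-v_j\|^2+\|\zeta-\xi_j\|^2\le\gamma_\tau(t),\qquad \varphi^t(w)\le C,
\]
where $C$ does not depend on $\lambda$ or $\tau$.
\end{lemma}

\begin{proof}
Let $e_j=\delta a_j+\delta b_j+\|\delta y_j\|$. By \eqref{conseq}, $\max_je_j\to0$ as $\tau\to0$. Fix $t\in[t_j,t_{j+1})$ and put
\[
F(v)=\varphi^t(v)+\tfrac1{2\lambda}\|v-y_j\|^2 .
\]
Let $z$ be the point that (H1) associates with $v_j$ and the times $t_j\le t$. By \eqref{apriori} and \eqref{conseq},
\begin{equation}\label{Fz}
\|z-v_j\|\le Ce_j,\qquad F(z)\le E_j+C_\lambda e_j .
\end{equation}
Apply Lemma~\ref{L:funct}(i) with the center $(y_j+z)/2$ and the parameter $\lambda/2$. It shows that $F+\frac1{2\lambda}\|\cdot-z\|^2$ has a minimizer $w$, and that
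\[
\zeta:=\frac{y_j+z-2w}\lambda\in\partial_P\varphi^t(w).
\]
Comparison with $z$ gives
\begin{equation}\label{Fw}
F(w)+\tfrac1{2\lambda}\|w-z\|^2\le F(z)\le E_j+C_\lambda e_j .
\end{equation}
In particular, $\varphi^t(w)\le E_j+1\le C$ once $\tau$ is small. By (H2), it also follows that $\|w\|+|\varphi^t(w)|\le C_\lambda$.

Now let $\tilde w$ be the point that (H1) associates with $w$ and the times $t\le t_{j+1}$. Using $\tilde w$ as a competitor at step $j+1$, we find
\[
E_{j+1}\le\varphi^{t_{j+1}}(\tilde w)+\tfrac1{2\lambda}\|\tilde w-y_{j+1}\|^2\le F(w)+C_\lambda e_j .
\]
Combining this with \eqref{Fw}, we obtain
\[
\tfrac1{2\lambda}\|w-z\|^2\le E_j-E_{j+1}+C_\lambda e_j=:p_j ,
\]
where $p_j$ does not depend on $t$. Since $\zeta-\xi_j=(z+v_j-2w)/\lambda$, \eqref{Fz} yields
\[
\|w-v_j\|^2+\|\zeta-\xi_j\|^2\le C_\lambda(p_j+e_j^2)=:\gamma_\tau(t).
\]
The energies telescope, so that
\[
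\tau\sum_{j<N}p_j\le\tau(E_0-E_N)+C_\lambda T\max_je_j\to0\quad\text{as }\tau\to0 .\qedhere
\]
\end{proof}

\subsection{Convergence of approximate solutions}

Take $\lambda_n=1/n$. Then choose $\tau_n$ so small that \eqref{CFL} holds, that $\ell_0/\lambda_n\le1/n$, and that Lemma~\ref{L:freeze} applies with $\|\gamma_{\tau_n}\|_{L^1(0,T)}\le2^{-n}$. In particular, $\gamma_{\tau_n}\to0$ almost everywhere. Let $v^n$, $\xi^n$ and $\eta^n$ be the step functions given by \eqref{scheme}, and let $y^n=u_0+\ell*\eta^n$.

By Lemmas~\ref{L:apriori} and \ref{L:disc}, $\ell*\|\eta^n\|^2\le C$ on $[0,T]$. Lemma~\ref{L:kernel}(ii) shows that the functions $y^n$ satisfy \eqref{mod} uniformly in $n$. Together with \eqref{conseq}, this gives $y^n-v^n\to0$ uniformly. By Lemma~\ref{L:funct}(ii), all $v^n$ take their values in one compact set. The Arzel\`a--Ascoli theorem provides a subsequence such that
\[
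y^n\to u\quad\text{and}\quad v^n\to u\quad\text{uniformly on }[0,T].
\]
The limit is continuous and satisfies $u(0)=u_0$ and \eqref{mod}.

Since $\D_T(\eta^n)\le C$, Lemma~\ref{L:comp} shows that $\eta^n$ converges \emph{strongly} in $L^2(0,T;H)$ to some $\eta$. After passing to a further subsequence, it converges almost everywhere. We have $u=u_0+\ell*\eta$, and thus $k*(u-u_0)=1*\eta$. This function lies in $W^{1,2}(0,T;H)$, vanishes at $t=0$, and has derivative $\eta$. As $f$ is continuous,
\[
\xi^n(t)\to\xi(t):=f(t)-\eta(t)\quad\text{in }H\text{ for a.e. }t .
\]
For almost every $t$, Lemma~\ref{L:freeze} therefore provides $w_n$ and $\zeta_n\in\partial_P\varphi^t(w_n)$ with
\[
w_n\to u(t),\qquad \zeta_n\to\xi(t),\qquad \sup_n\varphi^t(w_n)\le C .
\]
By \eqref{lim}, $\xi(t)\in\partial\varphi^t(u(t))$. Hence $u$ is a strong solution.

For every $t\in[0,T]$, (H1) and \eqref{apriori} give points $z_n\to u(t)$ with $\varphi^t(z_n)\le C$. So $|\varphi^t(u(t))|\le C$, by lower semicontinuity and (H2). The other bounds in \eqref{est} follow from Fatou's lemma.

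Finally, suppose that $\varphi^t\equiv\varphi$ and $f=0$, and take $a=b=0$. The right-hand side of \eqref{step} then vanishes, so that for all $j$
\[
\varphi(v_j)+\tfrac12R_j+\Big(\frac12-\frac1n\Big)\D_{t_j}(\eta^n)\le\varphi(u_0).
\]
Choose grid points $t_j\to t$. Lower semicontinuity and Fatou's lemma yield \eqref{EI}. \qed

\section{Proof of Theorem~\ref{T:counter}}\label{S:counter}

We construct an energy that is steep in the directions transverse to a line, at every point. The direction of steepest descent rotates faster and faster near the line, and on average it points toward the line. A first-order flow is then trapped on the line, although it is not allowed to stay there.

\subsection{Construction of the energy}

Let $\ep=1/100$. Choose $\psi\in C_c^\infty((-1,1))$ with $\sum_{j\in\mathbb Z}\psi(\cdot-j)^2\equiv1$, and then $\nu>0$ with $2\nu\|\psi'\|_\infty\le\ep$. For $j\in\mathbb Z$ and $r>0$, set
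\[
\psi_j(r)=\psi(\nu\log r-j),\qquad \omega_j=\ep^{-1}\exp\big((1-j)/\nu\big).
\]
Each $r$ lies in the supports of at most two of the $\psi_j$, and their indices are consecutive. On the support of $\psi_j$,
\[
\ep^{-1}\le\omega_jr\le M:=\ep^{-1}\exp(2/\nu).
\]
Let $\mathbf e_j(\vartheta)\in\R^4$ be $(\cos\vartheta,\sin\vartheta,0,0)$ for even $j$ and $(0,0,\cos\vartheta,\sin\vartheta)$ for odd $j$. Define
\[
V(\sigma,r)=\sum_j\psi_j(r)\,\mathbf e_j(\omega_j\sigma),\qquad
W(\sigma,r)=\sum_j\frac{\psi_j(r)}{\omega_j}\,\mathbf e_j\Big(\omega_j\sigma-\frac\pi2\Big).
\]
Consecutive terms are orthogonal, and therefore
\begin{equation}\label{VW}
\begin{gathered}
|V|=1,\qquad r|\partial_rV|\le\ep,\qquad r|\partial_\sigma V|\le M,\\
\partial_\sigma W=V,\qquad |W|\le\ep r,\qquad |\partial_rW|\le\ep^2 .
\end{gathered}
\end{equation}
With $K=(M/\ep)^{1/2}>1$, we define for $(s,x)\in\R\times\R^4$
\[
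\varphi(s,x)=-Ks+\tfrac14|x|+V(s/K,|x|)\cdot x\quad\text{if }x\ne0,\qquad \varphi(s,0)=-Ks .
\]
This function is continuous, and it is smooth where $x\ne0$. There, with $\hat x=x/|x|$, \eqref{VW} gives
\begin{equation}\label{grad}
\big|\nabla_x\varphi-V-\tfrac14\hat x\big|\le\ep,\qquad |\partial_s\varphi+K|\le\ep K .
\end{equation}
Hence $\varphi$ is Lipschitz, with some constant $L$. We claim that
\begin{equation}\label{steep}
|\xi_x|\ge\tfrac12\quad\text{for all }(s,x)\in\R^5\text{ and all }\xi=(\xi_s,\xi_x)\in\partial\varphi(s,x).
\end{equation}
It suffices to check this for proximal subgradients. If $x\ne0$, it follows from \eqref{grad}. At a point $(s,0)$, take $x=-rV(s/K,r)$. Then $|x|=r$ and $\varphi(s,x)-\varphi(s,0)=-3r/4$. Letting $r\to0$ in \eqref{prox}, we get $|\xi_x|\ge3/4$.

\subsection{Trapping}

Let $u=(s,x)$ be Lipschitz on an interval $[t_0,t_1]$ with $t_0<t_1$, and suppose that
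\begin{equation}\label{approx}
|\kappa u'+\xi|\le\ep\quad\text{and}\quad \xi\in\partial\varphi(u)\quad\text{a.e. in }(t_0,t_1).
\end{equation}
On the relatively open set of times where $x\ne0$, put $\sigma=s/K$ and $z=x+W(\sigma,|x|)$. Then $|z-x|\le\ep|x|$. Almost everywhere on this set, \eqref{grad} gives
\[
\big|\kappa x'+V+\tfrac14\hat x\big|\le2\ep,\qquad |\kappa\sigma'-1|\le2\ep ,
\]
and in particular $\kappa|x'|\le2$. Since $z'=x'+\sigma'V+|x|'\,\partial_rW$, the oscillating field cancels:
\[
\big|\kappa z'+\tfrac14\hat x\big|\le4\ep+2\ep^2\le5\ep .
\]
As $\hat x\cdot z/|z|\ge1-2\ep$, we conclude that
\begin{equation}\label{trap}
\kappa|z|'\le-\tfrac14(1-2\ep)+5\ep<-\tfrac18\quad\text{a.e. where }x\ne0 .
\end{equation}

It follows that \emph{\eqref{approx} is incompatible with $x(t_0)=0$}. Indeed, suppose that $x(t_0)=0$. If $x(t)\ne0$ for some $t$, then $|z|$ tends to zero at the last zero of $x$ before $t$ and decreases afterwards, which is absurd. So $x\equiv0$. But then \eqref{approx} gives $|\xi_x|\le\ep$, contrary to \eqref{steep}.

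\subsection{Conclusion}

Let $u$ be as in (i). Then $\kappa u'+k*u'=-\xi$ with $\xi\in\partial\varphi(u)$, and $|\xi|\le L$. Choose $t_1\in(0,T]$ with
\[
\|k\|_{L^1(0,t_1)}\le\kappa\min\Big\{\frac12,\frac\ep{2L}\Big\}.
\]
The Neumann series for $u'$ shows that $|u'|\le2L/\kappa$ on $(0,t_1)$, and so $|k*u'|\le\ep$ there. Thus \eqref{approx} holds with $t_0=0$ and $x(0)=0$, which is impossible.

A solution as in (ii) satisfies \eqref{approx} with $\kappa=1$ on every interval. By \eqref{trap}, its component $x$ vanishes at some finite time $t_0$. We reach the same contradiction on $[t_0,t_0+1]$. \qed

\section{Applications}\label{S:app}

Condition (K) is assumed throughout this section.

\subsection{Sweeping processes by arbitrary closed sets}

Let $N_Z$ denote the limiting normal cone of a closed set $Z\subset\R^d$. Theorem~\ref{T:main}, applied to indicator functions, gives the following.

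\begin{corollary}
Let $Z(t)\subset\R^d$, $t\in[0,T]$, be nonempty closed sets, and let $a\in W^{1,2}(0,T)$ be nondecreasing. Suppose that $\operatorname{dist}(z,Z(t))\le a(t)-a(s)$ whenever $s\le t$ and $z\in Z(s)$. Then, for every $u_0\in Z(0)$ and $f\in W^{1,1}(0,T;\R^d)$, the problem
\[
\partial_t[k*(u-u_0)]+N_{Z(t)}(u)\ni f
\]
has a continuous strong solution with $u(0)=u_0$ and $u(t)\in Z(t)$ for all $t$.
\end{corollary}

For the first-order derivative and Lipschitz moving sets, existence is known with Clarke's cone, the closed convex hull of $N_{Z(t)}$ \cite{Ben,CG}. It fails for $N_{Z(t)}$ itself. To see this, let $\varphi$ and $L$ be as in Section~\ref{S:counter}, and put $c=1/(2L)$. Let $Z\subset\R^6$ be the epigraph of $c\varphi$, let $\mathbf n$ be the last basis vector, and let $Z(t)=Z+t\mathbf n$. Suppose that $u$ is absolutely continuous, $u(0)=0$, $u(t)\in Z(t)$ and $u'+N_{Z(t)}(u)\ni0$. Write $u-t\mathbf n=(p,h)\in\R^5\times\R$. In the interior of $Z$ we have $p'=0$ and $h'=-1$, so $(p,h)$ stays on the graph of $c\varphi$. There
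\[
(p',h'+1)=m\,(-c\xi,1)\quad\text{with }m\ge0,\ \xi\in\partial\varphi(p),
\]
by \cite[Theorems 8.9 and 9.13]{RW}. Since $|h'|\le|p'|/2\le m/4$, we have $4/5\le m\le4/3$. A bi-Lipschitz change of time then turns $p$ into a solution of $p'+\partial\varphi(p)\ni0$ with $p(0)=0$. This contradicts Theorem~\ref{T:counter}(i).

\subsection{The Stefan problem with memory and surface tension}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain. Let $X_{t,s}$ be the flow, from time $s$ to time $t$, of a smooth vector field with compact support in $\R\times\Omega$. Given a compact set $O_0\subset\Omega$, possibly empty, put $O_t=X_{t,0}(O_0)$. We look for a temperature $\theta$ and a phase indicator $\chi\in\{0,1\}$ such that
\begin{equation}\tag{S}\label{S}
\left\{
\begin{aligned}
&\partial_t[k*(\theta+\chi-e_0)]-\Delta\theta=f&&\text{in }\Omega,\\
&\theta=\theta_D&&\text{on }\partial\Omega,\\
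&\chi=0&&\text{in }O_t,\\
&\text{mean curvature of }\partial\{\chi=1\}=\theta&&\text{in }\Omega\setminus O_t .
\end{aligned}
\right.
\end{equation}
Thus the material is kept solid in a moving obstacle, and the Gibbs--Thomson law holds elsewhere. For the first-order derivative and no obstacle, the problem was solved by Luckhaus \cite{Luc}. We borrow his notion of solution, and the formulation as a gradient flow from \cite{RS}.

Write $\operatorname{Per}(\chi)=|D\chi|(\Omega)$ and $\nu_\chi=D\chi/|D\chi|$, and set
\begin{gather*}
\mathcal X_t=\{\chi\in BV(\Omega;\{0,1\}):\chi=0\text{ a.e. in }O_t\},\\
\Phi(e,\chi)=\tfrac12\|e-\chi\|_{L^2}^2+\operatorname{Per}(\chi).
\end{gather*}
We call $(\theta,\chi)\in H^1(\Omega)\times\mathcal X_t$ an \emph{equilibrium at time $t$} if $\chi$ minimizes $\Phi(e,\cdot)$ over $\mathcal X_t$, where $e=\theta+\chi$, and if
\begin{equation}\label{GT}
\int_\Omega(\dv\zeta-\nu_\chi\cdot D\zeta\,\nu_\chi)\dd|D\chi|=\int_\Omega\chi\dv(\theta\zeta)\dd x
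\end{equation}
for all $\zeta\in C_c^\infty(\Omega\setminus O_t;\R^d)$.

\begin{theorem}[Existence for \eqref{S}]
Let $e_0\in L^2(\Omega)$, $f\in W^{1,1}(0,T;H^{-1}(\Omega))$ and $\theta_D\in W^{1,1}(0,T;H^1(\Omega))$. Then there are functions $\theta\in\theta_D+L^2(0,T;H^1_0(\Omega))$ and $\chi\in L^\infty((0,T)\times\Omega)$ with the following properties.
\begin{itemize}
\item[(i)] The function $k*(\theta+\chi-e_0)$ lies in $W^{1,2}(0,T;H^{-1}(\Omega))$ and vanishes at $t=0$. The first equation of \eqref{S} holds in $H^{-1}(\Omega)$ for a.e.\ $t$.
\item[(ii)] For a.e.\ $t$, the pair $(\theta(t),\chi(t))$ is an equilibrium at time $t$, and $\|\theta(t)\|_{L^2}+\operatorname{Per}(\chi(t))\le C$.
\end{itemize}
\end{theorem}

\begin{proof}
We may replace $\theta_D(t)$ by the harmonic function with the same trace. Let $H=H^{-1}(\Omega)$, with $(e,e')=\langle e,Ge'\rangle$, where $G$ is the inverse of $-\Delta\colon H^1_0(\Omega)\to H^{-1}(\Omega)$. Define
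\[
\varphi^t(e)=\min_{\chi\in\mathcal X_t}\Phi(e,\chi)-\int_\Omega\theta_D(t)\,e\dd x\quad\text{for }e\in L^2(\Omega),
\]
and $\varphi^t(e)=\infty$ otherwise. The minimum is attained, by compactness in $BV$. Since $0\in\mathcal X_t$, every minimizer $\chi$ satisfies
\begin{equation}\label{coer}
\Phi(e,\chi)\le\tfrac12\|e\|_{L^2}^2,\qquad \tfrac14\|e\|_{L^2}^2\le\varphi^t(e)+C .
\end{equation}

\emph{Step 1: the hypotheses.} Along a sequence that converges in $H$ with bounded energy, \eqref{coer} gives weak convergence in $L^2(\Omega)$. It also gives compactness in $L^2(\Omega)$ of the minimizers. Hence $\varphi^t$ is lower-semicontinuous, and (H2) follows from \eqref{coer}.

Let $X$ be the flow, over a time interval of length $h\le T$, of a smooth field with compact support in $\Omega$. Then $\|DX-I\|_\infty\le Ch$. For $g\in L^2(\Omega)$ and $w\in H^1(\Omega)$,
\begin{equation}\label{transport}
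\Big|\int_\Omega(g\circ X^{-1}-g)\,w\Big|=\Big|\int_\Omega g\,(w\circ X\det DX-w)\Big|\le Ch\|g\|_{L^2}\|w\|_{H^1}.
\end{equation}
Given $s\le t$ and $e\in L^2(\Omega)$ with a minimizer $\chi\in\mathcal X_s$, put $\tilde e=e\circ X_{t,s}^{-1}$ and $\tilde\chi=\chi\circ X_{t,s}^{-1}\in\mathcal X_t$. Then $\Phi(\tilde e,\tilde\chi)\le(1+C(t-s))\Phi(e,\chi)$. Together with \eqref{coer} and \eqref{transport}, this gives (H1) with $a(t)=Ct$ and $b(t)=C\int_0^t(1+\|\theta_D'\|_{L^2})$.

\emph{Step 2: proximal subgradients.} Let $\xi\in\partial_P\varphi^t(e)$, let $\chi$ be a minimizer, and put $\theta=e-\chi$. By \eqref{prox}, for all $e'\in L^2(\Omega)$ and $\chi'\in\mathcal X_t$,
\begin{equation}\label{varin}
\Phi(e',\chi')-\Phi(e,\chi)\ge\int_\Omega(\theta_D(t)+G\xi)(e'-e)\dd x-\sigma\|e'-e\|^2 .
\end{equation}
Taking $\chi'=\chi$ and varying $e'$ in $L^2(\Omega)$, we find $\theta=\theta_D(t)+G\xi\in H^1(\Omega)$.

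Next let $X_h$, $|h|\le T$, be the flow of a field $\zeta\in C_c^\infty(\Omega\setminus O_t;\R^d)$. Take $\chi'=\chi_h:=\chi\circ X_h^{-1}$ and $e'=\theta+\chi_h$ in \eqref{varin}. By \eqref{transport}, $\|e'-e\|\le C|h|$, and so
\[
\operatorname{Per}(\chi_h)-\int_\Omega\theta\chi_h\ge\operatorname{Per}(\chi)-\int_\Omega\theta\chi-C\sigma h^2 .
\]
The derivative of the left-hand side at $h=0$ must vanish. By the first variation formula for the perimeter \cite[Theorem 17.5]{Mag}, this is \eqref{GT}. Thus $(\theta,\chi)$ is an equilibrium at time $t$.

\emph{Step 3: limiting subgradients.} Let $\xi\in\partial\varphi^t(e)$, and let $e_n\to e$ and $\xi_n\to\xi$ be as in \eqref{lim}. Let $(\theta_n,\chi_n)$ be the equilibria of Step 2. Then
\[
\theta_n\to\theta:=\theta_D(t)+G\xi\quad\text{strongly in }H^1(\Omega),
\]
and $\chi_n=e_n-\theta_n\to\chi:=e-\theta$ in $H$. By \eqref{coer}, $(\chi_n)$ is bounded in $BV(\Omega)$. Hence $\chi\in\mathcal X_t$, and $\chi_n\to\chi$ and $e_n\to e$ in $L^2(\Omega)$.

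Passing to the limit in $\Phi(e_n,\chi_n)\le\Phi(e_n,\chi')$, we see that $\chi$ minimizes $\Phi(e,\cdot)$ over $\mathcal X_t$. The choice $\chi'=\chi$ shows that $\operatorname{Per}(\chi_n)\to\operatorname{Per}(\chi)$. By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}, \eqref{GT} passes to the limit. So $(\theta,\chi)$ is an equilibrium at time $t$.

\emph{Step 4: conclusion.} Theorem~\ref{T:main} gives a strong solution $e$ with initial datum $e_0$ and force $\xi\in L^2(0,T;H)$. Put $\theta=\theta_D+G\xi$ and $\chi=e-\theta$. Since $-\Delta\theta=\xi$, assertion (i) holds. Assertion (ii) follows from Step 3, \eqref{est} and \eqref{coer}.
\end{proof}

\begin{thebibli}{}\end{thebibli}
\begin{thebibliography}{99}
\bibitem{Luc} S.~Luckhaus, \emph{Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature}, European J. Appl. Math. \textbf{1} (1990), 101--111.
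\end{thebibliography}

\end{document}
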